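\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\kr}{\kappa_{\rm r}}

\title{\bf A short proof of the critical field asymptotics for a
generalized Ginzburg-Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kachmar's asymptotic formula for the upper
critical field of a superconductor surrounded by a normal material. The
stability of the normal state is expressed through a Rayleigh quotient
with a sign-changing denominator, and the interface is flattened by a
shear, which leaves the magnetic field unchanged. The proof uses no
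eigenfunctions and applies to $C^1$ domains. As complements, we derive
the properties of the leading coefficient and the curvature correction,
the latter for every conductivity ratio $m>1$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The generalized Ginzburg-Landau model}
When a superconductor touches a normal metal, Cooper pairs leak across
the interface. In the model of Chapman, Du and Gunzburger \cite{CDG} for
this proximity effect, the order parameter lives in the whole plane. The
superconductor occupies a non-empty bounded open set
$\Omega\subset\R^2$ and has Ginzburg-Landau parameter $\kappa$. The
normal material is described by two constants $a,m>0$.

Put $\nabla_B=\nabla-iBA$ with $A(x)=(-x_2,0)$; any other potential of
curl $1$ is gauge equivalent to $A$. For an open set $U\subset\R^2$, let
$$(w_U,\rho_U)=(1,1)\ \text{ in }U,\qquad
(w_U,\rho_U)=(1/m,-a)\ \text{ in }\R^2\setminus U,$$
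and, for $u\in L^2(\R^2)$ with $\nabla_Bu\in L^2(\R^2)$, let
$$\E_{U,B}(u)=\int_{\R^2}w_U|\nabla_Bu|^2dx,\qquad
\N_U(u)=\int_{\R^2}\rho_U|u|^2dx .$$
In an applied field $H$, the linear stability of the normal state is
decided by the sign of
$$\mu^{(1)}(\kappa,H)=\inf_{u\neq0}
\frac{\E_{\Omega,\kappa H}(u)-\kappa^2\N_\Omega(u)}{\|u\|_{L^2(\R^2)}^2}.$$
As in \cite{Kach}, the upper critical field is
$$H_{C_3}(a,m;\kappa)=\inf\{H>0;\ \mu^{(1)}(\kappa,H)\geq0\}.$$

\subsection{Statement of the results}
We work with the quantities
\begin{equation}\label{Lambda}
\Lambda_U(B)=\inf_{\N_U(u)>0}\frac{\E_{U,B}(u)}{\N_U(u)},\qquad
\alpha=\alpha(a,m)=\Lambda_P(1),\qquad P=\R\times\R_+ .
\end{equation}
Lemma~\ref{alpha} shows that $\alpha$ is the constant of \cite{Kach}.
The universal constants $\Theta_0\in\,]0,1[$ and $C_1>0$ are recalled in
Section~\ref{aux}. The main theorem is the following. It is Theorem~1.1
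of \cite{Kach}, where $\Omega$ is smooth and simply connected.

\begin{thm}\label{Th1}
Let $\partial\Omega$ be of class $C^1$ and $a,m>0$. Then
$\alpha(a,m)\in\,]\Theta_0,1]$ and
$$H_{C_3}(a,m;\kappa)=\frac{\kappa}{\alpha(a,m)}\,(1+o(1))\qquad
(\kappa\to+\infty).$$
\end{thm}

The next two statements complete it, and are not used in its proof. The
first is Theorem~1.2 of \cite{Kach}.

\begin{thm}\label{Th2}
Fix $a>0$. We have $\alpha(a,m)=1$ for $m\leq1$. On $[1,+\infty[$, the
function $\alpha(a,\cdot)$ is strictly decreasing, it tends to $1$ as
$m\to1^+$, and
$$\alpha(a,m)=\Theta_0+3C_1\sqrt{a\Theta_0/m}+\mathcal O(1/m)\qquad
(m\to+\infty).$$
\end{thm}

\begin{thm}\label{Th3}
Let $\partial\Omega$ be smooth, with curvature $\kr$ (positive for a
disc). For $a>0$ and $m>1$, there is a number
$\mathcal C_1=\mathcal C_1(a,m)$, given by \eqref{C1}, such that
$$H_{C_3}(a,m;\kappa)=\frac\kappa\alpha+
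\frac{1}{\alpha^{3/2}}\max_{\partial\Omega}(\mathcal C_1\kr)
+\mathcal O(\kappa^{-1/3})\qquad(\kappa\to+\infty).$$
For fixed $a$, $\mathcal C_1$ is positive when $m$ is large and negative
when $m$ is close to $1$.
\end{thm}

For large $m$, this is Theorem~1.3 of \cite{Kach}, where it is
conjectured that the expansion with $\mathcal C_1(\kr)_{\max}$ holds for
all $m>1$. Theorem~\ref{Th3} gives the correct form of that extension:
near $m=1$, the minimum of the curvature replaces the maximum.

\subsection{Comparison with earlier work}
For a superconductor in vacuum, the corresponding results are due to
Bernoff-Sternberg \cite{BeSt}, Lu-Pan \cite{LuPa}, Helffer-Morame
\cite{HeMo} and Helffer-Pan \cite{HePa}. For the present model,
Giorgi-Jadallah \cite{GiJa} studied the flat interface, and
Fournais-Kachmar \cite{FoKa} compared the various critical fields,
quoting the asymptotics from \cite{Kach}.

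The only earlier proof of Theorem~\ref{Th1} known to us is that of
\cite{Kach}. It first studies a family of transmission problems on the
line (regularity and derivative of the lowest eigenvalue, location of
its minima) in order to define $\alpha$ by an implicit equation and to
bound it. It then follows \cite{HeMo}: the magnetic potential is
approximated in boundary coordinates, and the resulting errors are
balanced against those of a partition of unity depending on the field.
Three observations remove these steps.
\begin{enumerate}
\item With the quotient \eqref{Lambda}, there is no equation to solve
for $\alpha$.
\item The bound $\alpha>\Theta_0$ follows by writing the energy as a
convex combination of a Landau energy and a Neumann energy.
\item A shear flattens the interface and preserves area, hence also the
magnetic field. The potential needs no approximation, and the partition
of unity can be independent of the field.
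\end{enumerate}
We keep from \cite{HeMo,Kach} the plan of localizing and comparing with
a half-plane. Quotients with indefinite weights are classical (see
\cite{HeKa}), and coordinates that make a magnetic field constant are
familiar from normal form theory (see \cite{RaVu}). In
Section~\ref{Sec-alpha}, the exponential trial function comes from
\cite{Kach}. In Section~\ref{Sec-curv}, the localization scale is that
of \cite{HeMo}, and the derivative and moment identities are variants of
those in \cite{DaHe,BeSt,Kach}. Parabolic cylinder functions are used
for magnetic Dirichlet-to-Neumann maps in \cite{HeNi}, and a result
analogous to Lemma~\ref{G} is proved for magnetic steps in \cite{AsKa}.

\subsection{Organization of the paper}
Section~\ref{aux} collects standard facts. Theorem~\ref{Th1} is proved
in Sections~\ref{Sec-model} and~\ref{Sec-main}.
Sections~\ref{Sec-alpha} and~\ref{Sec-curv} contain the proofs of
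Theorems~\ref{Th2} and~\ref{Th3}. No result of \cite{Kach} is used.

\section{Auxiliary material}\label{aux}

\subsection{The Landau and de\,Gennes constants}
The space $C_c^1(\R^2)$ is dense in the form domain, so all infima may
be taken over it. We use two classical facts (see \cite{FoHe}):
\begin{equation}\label{Landau}
\inf_{u}\frac{\int_{\R^2}|\nabla_Bu|^2}{\int_{\R^2}|u|^2}=B,\qquad
\Theta_0:=\inf_{u}\frac{\int_{P}|\nabla_1u|^2}{\int_{P}|u|^2}\in\,]0,1[.
\end{equation}
A translation or rotation changes $A$ by a gradient. After multiplying
$u$ by a phase, we may therefore move $U$ and $u$ together without
changing $\E$ or $\N$. The dilation $v_B(x)=\sqrt B\,v(\sqrt Bx)$ gives
\begin{equation}\label{scale}
\E_{P,B}(v_B)=B\,\E_{P,1}(v),\qquad \N_P(v_B)=\N_P(v),\qquad
\Lambda_P(B)=\alpha B .
\end{equation}

\subsection{Localization}
Since $\E\geq0$, we have for every $\lambda\geq0$
\begin{equation}\label{equiv}
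\lambda\leq\Lambda_U(B)\iff \E_{U,B}(u)\geq\lambda\,\N_U(u)
\ \text{ for all }u .
\end{equation}

\begin{lem}\label{IMS}
Let $(\chi_j)$ be a locally finite family of smooth real functions with
$\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\leq K$. Let $\lambda\geq0$.
If $\E_{\Omega,B}(\chi_ju)\geq\lambda\,\N_\Omega(\chi_ju)$ for all $j$
and all $u\in C^1_c(\R^2)$, then
$$\Lambda_\Omega(B)\geq\frac{\lambda}{1+\max(m,1/m)K/B}.$$
\end{lem}

\begin{proof}
We have the pointwise IMS identity
$\sum|\nabla_B(\chi_ju)|^2=|\nabla_Bu|^2+|u|^2\sum|\nabla\chi_j|^2$.
By \eqref{Landau}, $\min(1,1/m)B\|u\|^2\leq\E_{\Omega,B}(u)$. Hence
$$\lambda\,\N_\Omega(u)\leq\sum_j\E_{\Omega,B}(\chi_ju)\leq
\Big(1+\max(m,1/m)\frac KB\Big)\E_{\Omega,B}(u).\qedhere$$
\end{proof}

\subsection{The Robin problem on the half-line}\label{Robin}
This subsection is not needed for Theorem~\ref{Th1}. Let
$\lambda_1(\gamma,\xi)$ be the lowest eigenvalue of the form
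$\int_0^\infty(|\varphi'|^2+(t-\xi)^2|\varphi|^2)dt+\gamma|\varphi(0)|^2$
in $L^2(\R_+)$, and let $\Theta(\gamma)=\inf_\xi\lambda_1(\gamma,\xi)$.
We quote from \cite{DaHe} and \cite[Section~II]{Kach1} the following
facts.
\begin{itemize}
\item $\lambda_1(0,\xi)\geq1$ for $\xi\leq0$, and
$\lambda_1(0,\xi)\to1$ as $\xi\to+\infty$.
\item $\Theta(0)=\Theta_0=\lambda_1(0,\xi_0)$ for a unique $\xi_0$. Let
$\varphi_0$ be the associated positive normalized eigenfunction, and
$C_1=\varphi_0(0)^2/3$.
\item $\Theta$ is smooth and increasing, and $\Theta'(0)=3C_1$.
\end{itemize}

\section{Analysis of the model interfaces}\label{Sec-model}

\subsection{The flat interface}

\begin{lem}\label{alpha}
If $m\leq1$, then $\alpha=1$. If $m>1$, then
\begin{equation}\label{bounds}
\Theta_0+\frac{1-\Theta_0}{m}\leq\alpha\leq1 .
\end{equation}
Moreover, $\alpha$ is the only positive zero of
$\beta(\lambda)=\inf_{\|u\|=1}\big(\E_{P,1}(u)-\lambda\N_P(u)\big)$,
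which is how it is defined in \cite{Kach}.
\end{lem}

\begin{proof}
Translating compactly supported functions into $P$, we get
$\alpha\leq1$ from \eqref{Landau}. If $m\leq1$, then
$\E_{P,1}(u)\geq\|u\|^2\geq\N_P(u)$, so $\alpha=1$. If $m>1$, then
\eqref{Landau} gives
$$\E_{P,1}(u)=\frac1m\int_{\R^2}|\nabla_1u|^2
+\Big(1-\frac1m\Big)\int_P|\nabla_1u|^2
\geq\Big(\frac1m+\Big(1-\frac1m\Big)\Theta_0\Big)\int_P|u|^2,$$
and $\int_P|u|^2\geq\N_P(u)$. This proves \eqref{bounds}.

The function $\beta$ is Lipschitz. It is negative for $\lambda>\alpha$
by \eqref{equiv}. It is positive for $0<\lambda<\alpha$, because then
$\E_{P,1}-\lambda\N_P\geq(1-\lambda/\alpha)\E_{P,1}$.
\end{proof}

\subsection{Almost flat interfaces}
We call a set \emph{$\varepsilon$-flat} if, up to a translation and a
rotation, it has the form
\begin{equation}\label{graph}
U=\{x_2>g(x_1)\},\qquad g\in C^1(\R),\quad g(0)=0,\quad
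|g'|\leq\varepsilon .
\end{equation}

\begin{lem}\label{shear}
For $U$ as in \eqref{graph}, the formula
$$v(s,t)=\exp\Big(iB\int_0^sg\Big)\,u\big(s,t+g(s)\big)$$
defines a bijection $u\mapsto v$ of $C_c^1(\R^2)$ such that
$$\N_U(u)=\N_P(v),\qquad
(1+\varepsilon)^{-2}\E_{P,B}(v)\leq\E_{U,B}(u)\leq
(1+\varepsilon)^2\E_{P,B}(v).$$
In particular, $\Lambda_U(B)\geq(1+\varepsilon)^{-2}\alpha B$ for every
$\varepsilon$-flat set $U$ and every $B>0$.
\end{lem}

\begin{proof}
The map $(s,t)\mapsto(s,t+g(s))$ preserves area and sends $P$ onto $U$.
Since $\nabla_B=(\partial_1+iBx_2,\partial_2)$, differentiation gives
the exact identity
$$\nabla_Bv(s,t)=\exp\Big(iB\int_0^sg\Big)
\begin{pmatrix}1&g'(s)\\0&1\end{pmatrix}
(\nabla_Bu)\big(s,t+g(s)\big).$$
The matrix and its inverse have norm at most $1+\varepsilon$. The last
assertion follows from \eqref{scale}.
\end{proof}

\section{Estimates for the quotient and proof of
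Theorem~\ref{Th1}}\label{Sec-main}

\begin{prop}\label{limit}
If $\partial\Omega$ is $C^1$, then $\Lambda_\Omega(B)/B\to\alpha$ as
$B\to+\infty$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. Every point of $\overline\Omega$ is the center of a
disc in which $\Omega$ coincides with an $\varepsilon$-flat set. At a
boundary point, take the tangent line as first axis. At an interior
point, take a half-plane containing a small disc.

\emph{Lower bound.} Cover $\overline\Omega$ by finitely many such discs
$D_1,\dots,D_\ell$, and put $D_0=\R^2\setminus\overline\Omega$. Choose
smooth real functions $\chi_j$, supported in $D_j$ and independent of
$B$, with $\sum\chi_j^2=1$. Their gradients have compact support. We
have
$$\E_{\Omega,B}(\chi_ju)\geq(1+\varepsilon)^{-2}\alpha B\,
\N_\Omega(\chi_ju),$$
for $j\geq1$ by Lemma~\ref{shear}, and for $j=0$ because
$\N_\Omega(\chi_0u)\leq0$. Lemma~\ref{IMS} gives
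$\liminf\Lambda_\Omega(B)/B\geq(1+\varepsilon)^{-2}\alpha$.

\emph{Upper bound.} We may assume that $\Omega$ coincides near the
origin with a set $U$ as in \eqref{graph}. Take $v\in C_c^1(\R^2)$ with
$\N_P(v)>0$ and $\E_{P,1}(v)\leq(\alpha+\varepsilon)\N_P(v)$. Let $u_B$
correspond, through Lemma~\ref{shear}, to the dilated function $v_B$ of
\eqref{scale}. The support of $u_B$ shrinks to the origin, so for large
$B$,
$$\Lambda_\Omega(B)\leq\frac{\E_{U,B}(u_B)}{\N_U(u_B)}
\leq(1+\varepsilon)^2(\alpha+\varepsilon)B .$$
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Lemma~\ref{alpha} gives $\Theta_0<\alpha\leq1$. By \eqref{equiv},
\begin{equation}\label{stable}
\mu^{(1)}(\kappa,H)\geq0\iff\Lambda_\Omega(\kappa H)\geq\kappa^2 .
\end{equation}
Given $0<\eta<\alpha$, choose $B_0$ such that
$|\Lambda_\Omega(B)-\alpha B|\leq\eta B$ for $B\geq B_0$. A fixed test
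function supported in $\Omega$ shows that $\Lambda_\Omega$ is bounded on
$]0,B_0]$. When $\kappa^2$ exceeds both this bound and $B_0$, condition
\eqref{stable} fails for all $H<\kappa/(\alpha+\eta)$ and holds for all
$H\geq\kappa/(\alpha-\eta)$. Thus
$$\frac{\kappa}{\alpha+\eta}\leq H_{C_3}(a,m;\kappa)\leq
\frac{\kappa}{\alpha-\eta}.\qedhere$$
\end{proof}

\section{The function $\alpha(a,m)$ and proof of
Theorem~\ref{Th2}}\label{Sec-alpha}
From now on $m>1$. We write $w(t)$, $\rho(t)$ for the weights of $P$.
For $\varphi\in B^1(\R)=\{\varphi\in H^1(\R);\ t\varphi\in L^2(\R)\}$,
let
$$q_\xi(\varphi)=\int_\R w\big(|\varphi'|^2+(t-\xi)^2|\varphi|^2\big)dt,
\qquad n(\varphi)=\int_\R\rho|\varphi|^2dt .$$
A Fourier transform in the first variable turns $\E_{P,1}(v)$ and
$\N_P(v)$ into the integrals over $\xi$ of $q_\xi(\hat v(\xi,\cdot))$
and $n(\hat v(\xi,\cdot))$. Since $\hat v$ can be concentrated near any
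$\xi$,
\begin{equation}\label{fibre}
\alpha=\inf\{q_\xi(\varphi)/n(\varphi);\ \xi\in\R,\ n(\varphi)>0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Lemma~\ref{alpha} covers $m\leq1$ and the limit $m\to1^+$.

\emph{Monotonicity.} Let $\varphi=e^{-(t-\xi)^2/2}$ with $\xi>0$. We
integrate by parts on each half-line and use
$\int_{-\infty}^0\varphi^2\leq\varphi(0)^2/(2\xi)$ to get
$$q_\xi(\varphi)-n(\varphi)\leq\varphi(0)^2
\Big(-\Big(1-\frac1m\Big)\xi+\frac{a+1/m}{2\xi}\Big).$$
This is negative for large $\xi$, so $\alpha<1$ for all $m>1$. As a
function of $1/m\in\,]0,1]$, $\alpha$ is an infimum of affine functions,
hence concave. It has a strict maximum at $1/m=1$, so it is strictly
increasing in $1/m$.

\emph{Large $m$.} Put $\gamma=\sqrt{a\Theta_0/m}$. Since
$\frac1m|\varphi'|^2+a\Theta_0|\varphi|^2\geq\gamma(|\varphi|^2)'$ and
$\Theta(\gamma)\geq\Theta_0$,
\begin{align*}
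q_\xi(\varphi)+a\Theta(\gamma)\int_{-\infty}^0|\varphi|^2
&\geq\int_0^\infty\big(|\varphi'|^2+(t-\xi)^2|\varphi|^2\big)
+\gamma|\varphi(0)|^2\\
&\geq\Theta(\gamma)\int_0^\infty|\varphi|^2 .
\end{align*}
Hence $\alpha\geq\Theta(\gamma)=\Theta_0+3C_1\gamma+\mathcal O(1/m)$.
For the reverse inequality, extend $\varphi_0$ to $t<0$ by
$\varphi_0(0)e^{m\gamma t}$. The extension $\varphi$ satisfies
$$q_{\xi_0}(\varphi)=\Theta_0+\frac{3C_1\gamma}2+\mathcal O(m^{-3/2}),
\qquad n(\varphi)=1-\frac{3C_1\gamma}{2\Theta_0},$$
and \eqref{fibre} gives $\alpha\leq\Theta_0+3C_1\gamma+\mathcal O(1/m)$.
\end{proof}

\section{Curvature effects and proof of
Theorem~\ref{Th3}}\label{Sec-curv}
In this section $m>1$, so that $\alpha<1$. We put $\sigma=1-1/m$.

\subsection{The optimal frequency}
For $\nu<1$, the parabolic cylinder function
$$Y_\nu(x)=e^{-x^2/2}\int_0^\infty
\theta^{-(1+\nu)/2}e^{-x\theta-\theta^2/4}d\theta$$
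is a positive solution of $Y''=(x^2-\nu)Y$, decreasing for $x>0$. Define
$$f_\xi(t)=\frac{Y_\alpha(t-\xi)}{Y_\alpha(-\xi)}\quad(t\geq0),\qquad
f_\xi(t)=\frac{Y_{-ma\alpha}(\xi-t)}{Y_{-ma\alpha}(\xi)}\quad(t\leq0).$$
Then $f_\xi(0)=1$. On each half-line, $f_\xi$ solves
$wf''=(w(t-\xi)^2-\alpha\rho)f$, and all its derivatives in $(t,\xi)$
have Gaussian decay, locally uniformly in $\xi$. Put
$$y(\xi)=f_\xi'(0_+),\qquad z(\xi)=f_\xi'(0_-),\qquad G=z/m-y .$$
The equation for $Y_\nu$ gives the Riccati equations below. Their right
hand sides are obtained by multiplying the equation for $f_\xi$ by
$f_\xi'$ and integrating:
\begin{equation}\label{Ric}
\begin{aligned}
y'&=y^2-\xi^2+\alpha=2\int_0^\infty(t-\xi)f_\xi^2\,dt,\\
z'&=z^2-\xi^2-ma\alpha=2\int_{-\infty}^0(\xi-t)f_\xi^2\,dt .
\end{aligned}
\end{equation}
Integration by parts gives, for the associated sesquilinear form,
\begin{equation}\label{weak}
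(q_\xi-\alpha n)(f_\xi,\varphi)=G(\xi)\overline{\varphi(0)}.
\end{equation}
In particular $G(\xi)=(q_\xi-\alpha n)(f_\xi)\geq0$, by \eqref{fibre}.

Any $\varphi\in B^1(\R)$ can be written $\varphi=\zeta f_\xi+\psi$ with
$\zeta=\varphi(0)$ and $\psi(0)=0$. The harmonic oscillator inequality,
applied to $\psi\mathbf 1_{t>0}$, gives $q_\xi(\psi)\geq n(\psi)$.
Therefore
\begin{equation}\label{gap}
(q_\xi-\alpha n)(\varphi)\geq G(\xi)|\zeta|^2+(1-\alpha)q_\xi(\psi).
\end{equation}
By Subsection~\ref{Robin}, we can also fix $L>0$ such that
\begin{equation}\label{far}
q_\xi\geq\tfrac12(1+\alpha)\,n\qquad\text{for }\xi\notin\,]0,L].
\end{equation}

\begin{lem}\label{G}
The function $G$ has a unique zero $\xi_*$. It lies in $]0,L]$, and
there is $c>0$ such that $G(\xi)\geq c(\xi-\xi_*)^2$ on $[0,L]$.
\end{lem}

\begin{proof}
If $G$ were positive on $[0,L]$, then \eqref{gap} would give
$q_\xi-\alpha n\geq\delta q_\xi$ on $[0,L]$ for some $\delta\in\,]0,1[$.
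Together with \eqref{far}, this contradicts \eqref{fibre}. So $G$ has a
zero, and all its zeros lie in $]0,L]$ by \eqref{far}. From \eqref{Ric},
$$G'=(z/m+y)\,G+S,\qquad S(\xi)=\sigma\big(z^2/m+\xi^2\big)-(1+a)\alpha.$$
For $\xi>0$ we have $z>0$ and $z'>0$, hence $S'>0$. At a zero of $G$ we
have $G'=0$, because $G\geq0$, and hence $S=0$. So the zero is unique,
and $G''(\xi_*)=S'(\xi_*)>0$.
\end{proof}

\subsection{The curvature coefficient}
Write $f=f_{\xi_*}$ and $x=t-\xi_*$. Since
$\alpha n(f)=q_{\xi_*}(f)>0$, we may define
\begin{equation}\label{C1}
\mathcal C_1=\frac2{n(f)}\int_\R w\,t\,\big(f'^2-x^2f^2\big)dt .
\end{equation}

\begin{lem}\label{sign}
We have $3n(f)\,\mathcal C_1=\sigma-\alpha(a+1/m)z'(\xi_*)$. For fixed
$a$, this is positive for large $m$ and negative for $m$ close to $1$.
\end{lem}

\begin{proof}
Let $M_j=\int wx^jf^2$. By \eqref{Ric}, $M_1=-G'(\xi_*)/2=0$. If $p$ is
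a quadratic polynomial with $p(0)=0$, then
\begin{align*}
\int p'\big[w(f'^2+x^2f^2)-\alpha\rho f^2\big]&=\sigma p''/2,\\
\int p'\big[w(f'^2-x^2f^2)+\alpha\rho f^2\big]&=2\int wpxf^2 .
\end{align*}
The first identity is \eqref{weak} with $\varphi=p'f$. The second holds
because its bracket has derivative $-2wxf^2$ on each half-line.

Adding them with $p=t^2/2$ gives
$2\int wtf'^2=\sigma/2+M_3+2\xi_*M_2$. Hence
$n(f)\mathcal C_1=\sigma/2-M_3$, which identifies $\mathcal C_1$ with
the coefficient in \cite{Kach}. Subtracting them with
$p=(x^2-\xi_*^2)/2$ gives $3M_3=\sigma/2+2\alpha\int\rho xf^2$. Finally,
$2\int\rho xf^2=2\int(\rho-w)xf^2=(a+1/m)z'(\xi_*)$. This proves the
formula.

As $m\to+\infty$, $\xi_*$ stays bounded because $S(\xi_*)=0$. The
maximum principle gives $f\leq e^{t\sqrt{ma\alpha}}$ for $t<0$. Thus
$z'(\xi_*)\to0$ by \eqref{Ric}, while $\sigma\to1$.

Now let $m\leq2$, and evaluate $z,z'$ at $\xi_*$. By convexity,
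$f\geq\max(1+zt,0)$ for $t<0$, so \eqref{Ric} gives
$z'\geq2\xi_*/(3z)+1/(6z^2)$. Also by \eqref{Ric}, either $z'\geq1$ or
$z^2\leq1+2a+\xi_*^2$. In both cases $z'$ is bounded below by a positive
constant depending only on $a$, while $\sigma\to0$ as $m\to1^+$.
\end{proof}

\subsection{A refined model}
Fix $M\geq1$. For $|k|\leq M$ and $r>0$, define
\begin{align*}
\mathcal F_\pm(v)=\int_{\R^2}w\Big\{&(1\pm Mr^4|t|)|\nabla_1v|^2\\
&+2r^3kt\big(|(\partial_s+it)v|^2-|\partial_tv|^2\big)\Big\}ds\,dt .
\end{align*}

\begin{lem}\label{refined}
There is $C_0$ such that, for all small $r$ and all $|k|\leq M$:
\begin{enumerate}
\item $\mathcal F_-(v)\geq(\alpha-r^3\mathcal C_1k-C_0r^4)\N_P(v)$ for
all $v\in C^1_c(\R^2)$ supported in $\{|t|\leq Mr^{-2}\}$;
\item $\mathcal F_+(v)\leq(\alpha-r^3\mathcal C_1k+C_0r^4)\N_P(v)$ for
some Lipschitz $v$ supported in $\{|s|,|t|\leq r^{-2}\}$, with
$\N_P(v)>0$.
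\end{enumerate}
\end{lem}

\begin{proof}
For (2), take $v=e^{-i\xi_*s}f(t)\chi(r^2s)\chi(r^2t)$, where
$\chi\in C_c^\infty(]-1,1[)$ is real and equals $1$ near $0$. After
division by $\int\chi(r^2s)^2ds$, the quantities $\N_P(v)$ and
$\mathcal F_+(v)$ equal $n(f)$ and $(\alpha-r^3\mathcal C_1k)n(f)$, up
to $\mathcal O(r^4)$.

For (1), we take the Fourier transform in $s$. Let
$T=p_\xi+(\mathcal C_1k+C_0r)n$, where
$$p_\xi(\varphi)=\int_{|t|\leq Mr^{-2}}w\Big\{(2kt-Mr|t|)(t-\xi)^2
|\varphi|^2-(2kt+Mr|t|)|\varphi'|^2\Big\}dt .$$
It suffices to show that $q_\xi-\alpha n+r^3T\geq0$ on $B^1(\R)$ for
every $\xi$. We impose $C_0r\leq1$, so the constants $C$ below do not
depend on $C_0$. Since $r^3|p_\xi|\leq Crq_\xi$ and $|n|\leq Cq_\xi$,
the case $\xi\notin[0,L]$ follows from \eqref{far} for small $r$.

For $\xi\in[0,L]$, write $\varphi=\zeta f_\xi+\psi$ as in \eqref{gap}.
Then
\begin{gather*}
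r^3|T(\psi)|\leq Crq_\xi(\psi),\qquad
|T(f_\xi,\psi)|\leq Cq_\xi(\psi)^{1/2},\\
T(f_\xi)\geq(C_0n(f)-C)r-C|\xi-\xi_*|.
\end{gather*}
The last two bounds use the decay of $f_\xi$. The last one also uses the
smoothness of $f_\xi$ in $\xi$ and the definition \eqref{C1}, which
cancels the terms of order one at $\xi=\xi_*$. By \eqref{gap} and
Lemma~\ref{G},
\begin{align*}
(q_\xi-\alpha n+r^3T)(\varphi)\geq{}&
|\zeta|^2\big[c(\xi-\xi_*)^2-Cr^3|\xi-\xi_*|+(C_0n(f)-C)r^4\big]\\
&+(1-\alpha-Cr)q_\xi(\psi)-Cr^3|\zeta|\,q_\xi(\psi)^{1/2}.
\end{align*}
Completing the two squares costs $Cr^6|\zeta|^2$. So the right hand side
is non-negative if $C_0$ is large and $r$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{Th3}}
Put $r=B^{-1/6}$ and $\Gamma=\max_{\partial\Omega}(\mathcal C_1\kr)$.
Near a boundary point $X(0)$, parametrize $\partial\Omega$ by arc length
$X(s)$, with inward normal $\mathbf n(s)$ and $(X',\mathbf n)$
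positively oriented. In place of the shear we use
$$\Phi(s,t)=X(s)+d\,\mathbf n(s),\qquad
\text{where }\ d-\tfrac12\kr(s)d^2=t\ \text{ and $d$ is small}.$$
With $J=1-\kr d=(1-2\kr t)^{1/2}$, we have
$$\partial_s\Phi=JX'+\mathcal O(t^2)\,\mathbf n,\qquad
\partial_t\Phi=J^{-1}\mathbf n .$$
So $\Phi$ preserves area, and on a small rectangle the pull-back of $A$
is $A+\nabla\theta$ for some function $\theta$. Then
$v=e^{-iB\theta}u\circ\Phi$ satisfies
$\nabla_Bv=e^{-iB\theta}(D\Phi)^{T}(\nabla_Bu)\circ\Phi$. For
$s,t=\mathcal O(r)$ and $k=\kr(0)$, it follows that
$$|\nabla_Bu|^2\circ\Phi=\big(1+\mathcal O(r|t|)\big)|\nabla_Bv|^2
+2kt\big(|(\partial_s+iBt)v|^2-|\partial_tv|^2\big).$$
Write $v=\tilde v_B$ as in \eqref{scale}, and note that $\sqrt B=r^{-3}$.
If $u$ is supported within distance $3r$ of $X(0)$, then $\tilde v$ is
supported in $\{|t|\leq Mr^{-2}\}$ and
\begin{equation}\label{compare}
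\N_\Omega(u)=\N_P(\tilde v),\qquad
\mathcal F_-(\tilde v)\leq B^{-1}\E_{\Omega,B}(u)\leq
\mathcal F_+(\tilde v),
\end{equation}
where $M$ depends only on $\Omega$.

Choosing $X(0)$ with $\mathcal C_1k=\Gamma$, we get from
Lemma~\ref{refined}(2) that
$\Lambda_\Omega(B)\leq(\alpha-r^3\Gamma+C_0r^4)B$.

For the lower bound, we apply Lemma~\ref{IMS} with
$\lambda=(\alpha-r^3\Gamma-C_0r^4)B$ and a partition of unity
subordinate to squares of side $2r$, so that $K/B=\mathcal O(r^4)$. Its
hypothesis holds on squares meeting $\partial\Omega$ by \eqref{compare}
and Lemma~\ref{refined}(1). It holds on squares inside $\Omega$ by
\eqref{Landau}, since $\lambda<B$ for large $B$. It holds on the other
squares because $\N_\Omega\leq0$ there. Altogether,
$$\Lambda_\Omega(B)=\alpha B-\Gamma B^{1/2}+\mathcal O(B^{1/3}).$$

By the proof of Theorem~\ref{Th1}, only fields $H$ comparable to
$\kappa$ matter in \eqref{stable}. For these,
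$$\Lambda_\Omega(\kappa H)^{1/2}=(\alpha\kappa H)^{1/2}
-\frac{\Gamma}{2\sqrt\alpha}+\mathcal O(\kappa^{-1/3}).$$
Hence $(\alpha\kappa H_{C_3})^{1/2}=\kappa+\Gamma/(2\sqrt\alpha)
+\mathcal O(\kappa^{-1/3})$. Squaring gives the expansion, and
Lemma~\ref{sign} gives the sign of $\mathcal C_1$.\qed

\end{document}
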